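\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\C{{\mathbb C}}
\renewcommand\P{{\mathbb P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Lipschitz classification of plane curves]{A short proof of the Lipschitz classification of complex algebraic plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Targino's classification of complex algebraic plane curves up to outer bilipschitz homeomorphism. One distance estimate gives both directions, at singular points and at infinity simultaneously. The Lipschitz classification of germs is not assumed.
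\end{abstract}

\maketitle

\section{Introduction}

An algebraic curve in $\C^2$ is a metric space for the Euclidean distance of $\C^2$, called its outer metric. Targino \cite{T} classified these spaces up to bilipschitz homeomorphism, and the purpose of this paper is to simplify the proof. We begin with the vocabulary needed for the statements. All curves are reduced.

\begin{definition}
A bijection $f$ between subsets of $\C^2$ is \textbf{bilipschitz} if for some $c\geq1$ one has $c^{-1}|u-v|\leq|f(u)-f(v)|\leq c|u-v|$ for all $u,v$. Two curves have the same \textbf{Lipschitz geometry} if there is such a bijection between them.
\end{definition}

For germs of plane curves, Lipschitz geometry is equivalent to embedded topology. This is due to Pham and Teissier \cite{PT} and Fernandes \cite{F} under regularity assumptions on the map, and to Neumann and Pichon \cite{NP} in general. Other ways of recovering the Puiseux exponents from the metric are found in \cite{FSS} and \cite{MD}. For global questions one also needs the following notion of Fernandes and Sampaio \cite{FS}.

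\begin{definition}
Two curves have the same \textbf{Lipschitz geometry at infinity} if there is a bilipschitz map between them after a compact set is removed from each.
\end{definition}

Let $L_\infty=\P^2\setminus\C^2$, and let $\widetilde C$ be the closure in $\P^2$ of a curve $C\subset\C^2$. The points of $\widetilde C\cap L_\infty$ are the \textbf{points at infinity} of $C$. Together with the points of $\Sing C$, they are the singular points of $\widetilde C\cup L_\infty$. We prove both theorems of \cite{T}; the second is the main one.

\begin{theorem}\label{atinfinity}
For algebraic curves $C,\Gamma\subset\C^2$, these conditions are equivalent:
\begin{enumerate}
\item $C$ and $\Gamma$ have the same Lipschitz geometry at infinity;
\item there are a bijection $\psi$ between their points at infinity and, for each point at infinity $p$ of $C$, a germ of homeomorphism $(\P^2,p)\to(\P^2,\psi(p))$ taking $\widetilde C$ to $\widetilde\Gamma$ and $L_\infty$ to $L_\infty$;
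\item their Lipschitz trees at infinity (Definition \ref{tree}) are isomorphic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{global}
For algebraic curves $C,\Gamma\subset\C^2$, with irreducible components $(C_i)_{i\in I}$ and $(\Gamma_j)_{j\in J}$, these conditions are equivalent:
\begin{enumerate}
\item $C$ and $\Gamma$ have the same Lipschitz geometry;
\item there are bijections $\sigma\colon I\to J$ and $\varphi\colon\Sing(\widetilde C\cup L_\infty)\to\Sing(\widetilde\Gamma\cup L_\infty)$ and, for each $p\in\Sing(\widetilde C\cup L_\infty)$, a germ of homeomorphism $(\P^2,p)\to(\P^2,\varphi(p))$ taking every $\widetilde C_i$ to $\widetilde\Gamma_{\sigma(i)}$ and $L_\infty$ to $L_\infty$;
\item their Lipschitz graphs (Definition \ref{graph}) are isomorphic.
\end{enumerate}
\end{theorem}

Germs may be empty, so (2) includes that $p\in L_\infty$ exactly when $\varphi(p)\in L_\infty$. In \cite{T}, the conditions (2) are phrased as equalities of topological types of the germs of $\widetilde C\cup L_\infty$ and $\widetilde C_i\cup L_\infty$. We have spelled out that one homeomorphism must serve for all components and must respect $L_\infty$. This is what the graphs in (3) record, and Examples \ref{ex1} and \ref{ex2} show that neither requirement can be dropped.

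The proof in \cite{T} (we compare with the arXiv version) quotes the local theorem of \cite{NP} and adapts its proof to infinity. It separates the tangent directions and then applies the ``bubble trick'', which follows the components of several nested balls through a bilipschitz change of metric. The resulting numbers are assembled into a carousel tree, which is converted into an Eggers--Wall tree. We replace all these steps by Proposition \ref{invariance}, whose proof moves one point along one short path. Only the \emph{set} of contact orders of two branches is needed, so nothing has to be counted. Writing each branch as $y=x\eta(t)$, with $t=x$ or $t=1/x$, makes the same lines cover singular points and infinity.

Several ingredients are borrowed. Reading exponents from distances in the fibres of a projection goes back to \cite{F,NP}, and Lemma \ref{distance} is an explicit form of the path lifting estimates of \cite{NP,T}. The map in Proposition \ref{construction} is the one used in \cite{NP,T}, after \cite{PT}; Lemma \ref{roots} lets us check it for all pairs of branches at once. The gluing follows the plan of \cite{T}, carried out on normalizations with the genus formula, which is also used in this setting in \cite{FJ}. The results that we quote are classical facts on plane curves and smooth surfaces. None of them concerns Lipschitz maps.

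Section \ref{germs} translates topological type into exponents. Section \ref{lipimplies} shows that bilipschitz maps preserve the exponents, and Section \ref{topimplies} proves the converse and Theorem \ref{atinfinity}. Theorem \ref{global} is proved in Section \ref{last}.

\section{Plane curve germs and their exponents}\label{germs}

Let $p\in C\cup\{\infty\}$, where $\infty$ is the point added in the one-point compactification. The \textbf{branches at $\infty$} are the branches of $\widetilde C$ at all the points at infinity. If $p$ is finite, choose affine coordinates centred at $p$ whose $y$-axis is not tangent to $C$ at $p$. If $p=\infty$, choose them so that $[0:1:0]\notin\widetilde C$. Affine maps are bilipschitz and preserve $L_\infty$, so these choices are harmless. Put
$$t=x\quad\text{if $p$ is finite},\qquad t=1/x\quad\text{if $p=\infty$}.$$
In the second case $(t,y/x)$ is a chart of $\P^2$ in which $L_\infty=\{t=0\}$.

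By the Newton--Puiseux theorem, each branch $A$ at $p$, without its centre, has an injective parametrization
\begin{equation}\label{param}
t=w^{n_A},\qquad y=x\,h_A(w),\qquad 0<|t|<\epsilon,
\end{equation}
with $h_A\in\C\{w\}$. Here $n_A$ is the multiplicity of $A$ if $p$ is finite, and the intersection number $A\cdot L_\infty$ if $p=\infty$. For small $\epsilon$, the sets \eqref{param} are the connected components of a punctured neighbourhood $X$ of $p$ in $C$.

The \textbf{roots} of $A$ are the $n_A$ distinct series $h_A(\omega t^{1/n_A})$ with $\omega^{n_A}=1$. Let $n$ be a common multiple of all the $n_A$ under consideration. The group $\mu_n$ of $n$-th roots of unity acts on $\C\{t^{1/n}\}$, an element $\zeta$ sending $t^q$ to $\zeta^{nq}t^q$. We write this action as $\eta\mapsto\zeta\cdot\eta$. It preserves the order in $t$, and the roots of $A$ form one orbit.

\begin{definition}
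For branches $A,B$ at $p$, possibly equal, let
$$E(A,B)=\{\ord(\eta-\xi):\ \eta\text{ a root of }A,\ \xi\text{ a root of }B\},$$
where $\ord 0=+\infty$. Put $\Ch(A)=E(A,A)\setminus\{+\infty\}$ and $k(A,B)=\max E(A,B)$.

Let $p\in C\cup\{\infty\}$ and $p'\in\Gamma\cup\{\infty\}$ be both finite or both $\infty$. A \textbf{matching} is a bijection $A\mapsto A'$, from the branches of $C$ at $p$ to those of $\Gamma$ at $p'$, that preserves $\Ch$ and $k$.
\end{definition}

All roots of $A$ have the constant term $h_A(0)$. Hence $\Ch(A)$ consists of positive numbers, and two branches at $\infty$ have the same centre on $L_\infty$ exactly when $k(A,B)>0$.

\begin{lemma}\label{roots}
One can choose a root $\eta_A$ of each branch $A$ at $p$ so that, for all $A,B$ and all $\zeta\in\mu_n$,
$$\ord(\zeta\cdot\eta_A-\eta_B)=\min\bigl(\{k(A,B)\}\cup\{q\in\Ch(A):\zeta^{nq}\neq1\}\bigr).$$
\end{lemma}

\begin{proof}
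Fix any total order on the set $\C$, and order series lexicographically by their coefficients. Let $\eta_A$ be the least root of $A$.

If $\zeta\cdot\eta_A-\eta_A$ is nonzero, its order is the least exponent $q$ of $\eta_A$ with $\zeta^{nq}\ne1$, and it belongs to $\Ch(A)$. Moreover every element of $\Ch(A)$ is an exponent of $\eta_A$, because all roots of $A$ have the same exponents. This proves the formula for $A=B$.

For $A\neq B$, delete from all roots the terms of exponent at least $k=k(A,B)$. The truncated roots of $A$ form an orbit, and so do those of $B$. These orbits meet, by the definition of $k$, so they coincide. Both $\eta_A$ and $\eta_B$ truncate to the least element of this orbit. Thus $\zeta\cdot\eta_A-\eta_B$ agrees with $\zeta\cdot\eta_A-\eta_A$ below the exponent $k$. Its order is at most $k$, and the formula follows.
\end{proof}

In particular, $\Ch(A)$ determines the stabilizer of $\eta_A$, and hence the size $n_A$ of its orbit.

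We now recall two classical results. The \textbf{resolution graph} of a singular germ comes from the shortest sequence of blow-ups after which the strict transform is smooth and the total transform has normal crossings; a node is blown up once. The graph has a vertex for each exceptional curve, weighted by its self-intersection, an arrowhead for each branch, and an edge for each intersection point.

\begin{theorem}[{\cite[Section 8.4]{BK}, \cite[Theorems 5.5.9 and 8.1.7]{W}}]\label{classical}
For a bijection between the branches of two plane curve germs, these properties are equivalent: it is induced by a homeomorphism of the ambient germs; it is induced by an isomorphism of the resolution graphs; it preserves the characteristic exponents of the branches in generic coordinates and the intersection numbers of pairs of branches.
\end{theorem}

\begin{theorem}[Inversion theorem \cite{A,GGP}]\label{inversion}
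Let $(t,s)$ be local coordinates, and let $A$ be a branch other than $L=\{t=0\}$. The characteristic exponents of $s$ as a Puiseux series in $t$ along $A$ determine, and are determined by, the number $A\cdot L$ together with the characteristic exponents of $A$ in generic coordinates.
\end{theorem}

\begin{lemma}\label{dictionary}
A bijection of branches at finite points is a matching if and only if it is induced by a homeomorphism of the ambient germs. A bijection of branches at $\infty$ is a matching if and only if it is induced by homeomorphisms as in Theorem \ref{atinfinity}(2).
\end{lemma}

\begin{proof}
At a finite point, the generic characteristic exponents of $A$ are the numbers $1+q$ with $q\in\Ch(A)$. At $\infty$, Theorem \ref{inversion} says that $\Ch(A)$ carries the same information as the generic exponents together with $A\cdot L_\infty$, and $k(A,B)=0$ means that the centres differ. For distinct branches with the same centre, the usual resultant formula reads
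$$A\cdot B=\sum_{\eta,\xi}\bigl(e+\ord(\eta-\xi)\bigr),$$
where $\eta,\xi$ run over the roots of $A,B$, with $e=1$ at a finite point and $e=0$ at $\infty$. By Lemma \ref{roots}, once $\Ch(A)$ and $\Ch(B)$ are fixed, this sum is a strictly increasing function of $k(A,B)$. Now apply Theorem \ref{classical}, including $L_\infty$ among the branches at each point at infinity.
\end{proof}

\section{Lipschitz geometry determines topological type}\label{lipimplies}

In this section we estimate distances in $X$ and deduce that bilipschitz maps induce matchings. We write $a\lesssim b$ if $a\leq cb$, for a constant $c$, whenever the points involved are close enough to $p$. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

For $u\in X$, let $x_u,y_u,t_u$ be the values of $x,y,t$ at $u$. Since $y/x$ is bounded near $p$, we have $|u|\asymp|x_u|$. For $u$ close to $p$, consider the disc
$$D_u=\{x\in\C:|x-x_u|<|x_u|/2\},$$
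and fix a determination of $t^{1/n}$ on it. The part of $X$ over $D_u$ is the disjoint union of the graphs $y=x\eta(t)$, one for each root $\eta$ of each branch. We call them \textbf{sheets}. A path in $X$ that stays over $D_u$ stays in one sheet.

\begin{lemma}\label{distance}
The sheets are graphs of Lipschitz functions, with a constant independent of $u$. If $u$ and $v$ lie on the sheets $\eta$ and $\xi$ over $D_u$, then
\begin{equation}\label{near}
|u-v|\asymp|x_u-x_v|+|x_u|\,|t_u|^{\ord(\eta-\xi)},
\end{equation}
where $|t_u|^{+\infty}=0$. If $v\in X$ is not over $D_u$, then $|u-v|\asymp|x_u-x_v|$.
\end{lemma}

\begin{proof}
The derivative of $x\eta(t)$ with respect to $x$ is $\eta\pm t\,d\eta/dt$. It is bounded, because $\eta$ has no negative exponents. As $D_u$ is convex, this proves the first claim. Consequently
$$y_u-y_v=x_u\,(\eta-\xi)(t_u)+O(|x_u-x_v|),$$
which gives \eqref{near}. If $x_v\notin D_u$, then
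\[|x_u-x_v|\leq|u-v|\lesssim|x_u|+|x_v|\leq5|x_u-x_v|.\qedhere\]
\end{proof}

Let $p,p'$ be both finite or both $\infty$. A \textbf{bilipschitz germ} $(C,p)\to(\Gamma,p')$ is a bilipschitz map between neighbourhoods of $p$ in $C$ and of $p'$ in $\Gamma$, sending $p$ to $p'$ in the finite case. A neighbourhood of $\infty$ is the complement of a compact set.

\begin{proposition}\label{invariance}
Every bilipschitz germ $f\colon(C,p)\to(\Gamma,p')$ induces a matching.
\end{proposition}

\begin{proof}
We have $|f(u)|\asymp|u|$, hence $|x_{f(u)}|\asymp|x_u|$ and $|t_{f(u)}|\asymp|t_u|$. Branches are the components of small punctured neighbourhoods, so $f$ induces a bijection $A\mapsto A'$ between them. It suffices to show that every $q\in E(A,B)$ with $0<q<+\infty$ lies in $E(A',B')$. Indeed, by symmetry the two sets then have the same positive finite elements. For $A=B$ these elements form $\Ch(A)$. For $A\ne B$, the number $k(A,B)$ is the largest of them, or $0$ if there are none.

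Write $q=\ord(\eta-\xi)$, with $\eta$ a root of $A$ and $\xi$ a root of $B$. Take a sequence of pairs $u,v$ on the sheets $\eta,\xi$, with $x_u=x_v$ and $t_u\to0$. Put $\delta=|x_u|\,|t_u|^q$. Then
$$|f(u)-f(v)|\asymp|u-v|\asymp\delta=o(|x_u|),$$
so $f(v)$ eventually lies over $D_{f(u)}$. Let $\eta',\xi'$ be the sheets of $f(u),f(v)$ over this disc. After passing to a subsequence, $q'=\ord(\eta'-\xi')\in E(A',B')$ is constant. Put $\delta'=|x_u|\,|t_u|^{q'}$. By \eqref{near},
$$\delta'\lesssim|f(u)-f(v)|\asymp\delta.$$

Now move $f(v)$ within its sheet, over a straight segment, to the point $z$ with $x_z=x_{f(u)}$. This path has length $\lesssim\delta$. Its image under $f^{-1}$ starts at $v$ and also has length $\lesssim\delta=o(|x_u|)$. That image therefore stays over $D_u$, so $f^{-1}(z)$ lies on the sheet $\xi$. Applying \eqref{near} on both curves, we get
$$\delta\lesssim|u-f^{-1}(z)|\asymp|f(u)-z|\asymp\delta'.$$
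Thus $\delta\asymp\delta'$, and $q=q'$.
\end{proof}

\section{Topological type determines Lipschitz geometry at a point and at infinity}\label{topimplies}

The same estimate gives the converse of Proposition \ref{invariance}.

\begin{proposition}\label{construction}
Every matching is induced by a bilipschitz germ $\Phi\colon(C,p)\to(\Gamma,p')$ which, in suitable parametrizations \eqref{param}, is $w\mapsto w$ on each branch.
\end{proposition}

\begin{proof}
Choose roots for both curves by Lemma \ref{roots}. Then $n_A=n_{A'}$ and
$$\ord(\zeta\cdot\eta_A-\omega\cdot\eta_B)=\ord(\zeta\cdot\eta_{A'}-\omega\cdot\eta_{B'})\qquad\text{for all }\zeta,\omega\in\mu_n.$$
Multiply each parameter $w$ by a root of unity so that $\eta_A=h_A(t^{1/n_A})$, and do the same on $\Gamma$. Let $\Phi$ send the point of $A$ with parameter $w$ to the point of $A'$ with parameter $w$. This bijection of punctured neighbourhoods preserves $x$ and takes the sheet $\zeta\cdot\eta_A$ to the sheet $\zeta\cdot\eta_{A'}$. So Lemma \ref{distance} gives the same estimate for $|\Phi(u)-\Phi(v)|$ as for $|u-v|$, and $\Phi$ is bilipschitz for small $\epsilon$. If $p$ is finite, $\Phi$ extends to $p$ by continuity.
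\end{proof}

\begin{definition}[\cite{T}]\label{tree}
Take the resolution graphs of $\widetilde C\cup L_\infty$ at the points at infinity, and merge the arrowheads of $L_\infty$ into a single vertex, the root. The result is the \textbf{Lipschitz tree at infinity} of $C$. Isomorphisms must preserve the root, the weights and the arrowheads.
\end{definition}

\begin{proof}[Proof of Theorem \ref{atinfinity}]
By Propositions \ref{invariance} and \ref{construction}, condition (1) holds exactly when there is a matching at $\infty$. By Lemma \ref{dictionary}, so does (2). Cutting the tree at its root gives back the resolution graphs at the points at infinity, each with the arrowhead of $L_\infty$ marked. Hence (2) and (3) are equivalent by Theorem \ref{classical}.
\end{proof}

\section{Global Lipschitz geometry of plane curves}\label{last}

It remains to keep track of the irreducible components and to join the germs of Proposition \ref{construction} into one map.

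\begin{definition}[\cite{T}]\label{graph}
Take the resolution graphs at all singular points of $\widetilde C\cup L_\infty$. For each irreducible component of $\widetilde C\cup L_\infty$, merge the arrowheads of its branches into one unweighted vertex. The result, rooted at the vertex of $L_\infty$, is the \textbf{Lipschitz graph} of $C$. Isomorphisms must preserve the root and the weights.
\end{definition}

We use two more classical facts.
\begin{itemize}
\item \emph{The genus formula} \cite[Section 10]{M}. The normalization of an irreducible curve of degree $d$ in $\P^2$ is connected and has genus $\frac12(d-1)(d-2)-\sum_p\delta_p$. The sum is over the singular points, and $\delta_p$ depends only on the embedded topological type at $p$.
\item \emph{The disc theorem.} Let $N,N'$ be closed connected oriented smooth surfaces of the same genus. Let $a_1,\dots,a_m$ be orientation-preserving embeddings of a closed disc in $N$ with disjoint images, and let $a'_1,\dots,a'_m$ be such embeddings in $N'$. Then some diffeomorphism $F\colon N\to N'$ satisfies $F\circ a_l=a'_l$ for all $l$. (Start from any orientation-preserving diffeomorphism, and apply \cite[Chapter 8, Theorem 3.1]{H} to one disc at a time, in the complement of the discs already placed.)
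\end{itemize}

\begin{proof}[Proof of Theorem \ref{global}]
$(2)\Leftrightarrow(3)$. Cutting the Lipschitz graph at its unweighted vertices gives back the resolution graphs, one connected piece for each singular point. An isomorphism of Lipschitz graphs therefore amounts to bijections $\sigma,\varphi$ and isomorphisms between the resolution graphs at $p$ and $\varphi(p)$ that take arrowheads of $\widetilde C_i$ to those of $\widetilde\Gamma_{\sigma(i)}$, and that of $L_\infty$ to that of $L_\infty$. By Theorem \ref{classical}, such data exist exactly when (2) holds.

\smallskip
$(1)\Rightarrow(2)$. By Proposition \ref{invariance}, a bilipschitz map $f\colon C\to\Gamma$ induces a matching at every point of $C\cup\{\infty\}$. A finite point is smooth exactly when it has a single branch $A$ and $n_A=1$. Hence $f(\Sing C)=\Sing\Gamma$. The irreducible components are the closures of the connected components of the smooth part, so $f(C_i)=\Gamma_{\sigma(i)}$ for a bijection $\sigma$. Applying Lemma \ref{dictionary} at the singular points and at $\infty$ gives (2).

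\smallskip
$(2)\Rightarrow(1)$. Let $S=\Sing C\cup\{\infty\}$, and put $\varphi(\infty)=\infty$. Lemma \ref{dictionary} and Proposition \ref{construction} give bilipschitz germs $\Phi_p\colon(C,p)\to(\Gamma,\varphi(p))$, for $p\in S$, taking the branches of $C_i$ to those of $\Gamma_{\sigma(i)}$.

The degree of $C_i$ is the sum of the numbers $n_A=A\cdot L_\infty$ over its branches at $\infty$, so it equals the degree of $\Gamma_{\sigma(i)}$. By (2) and the genus formula, the normalizations $N_i$ of $\widetilde C_i$ and $N'_i$ of $\widetilde\Gamma_{\sigma(i)}$ have the same genus. The parameters $w$ of the branches of $C_i$ at the points of $S$ define small disjoint holomorphic discs in $N_i$. Removing their centres from $N_i$ leaves $C_i\setminus\Sing C$. The same holds for $N_i'$. By the disc theorem, there is a diffeomorphism $N_i\to N'_i$ equal to $w\mapsto w$ on corresponding discs. Together these maps define a bijection $f\colon C\to\Gamma$ which equals $\Phi_p$ near each $p\in S$ and is a diffeomorphism between the smooth parts. In particular, $f$ is Lipschitz near every point of $C\cup\{\infty\}$.

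Suppose that $|f(u_m)-f(v_m)|/|u_m-v_m|\to\infty$ for some sequences in $C$. We may assume that $u_m\to u$ and $v_m\to v$ in the compact space $C\cup\{\infty\}$. We have just excluded $u=v$. Continuity excludes distinct finite limits. If exactly one limit is $\infty$, the quotient is bounded because $|f(z)|\asymp|z|$ near $\infty$. Hence $f$ is Lipschitz, and the same argument applies to $f^{-1}$.
\end{proof}

We close with two examples, not needed for the proofs, which justify the wording of the conditions (2). Both use that the degree $\sum n_A$ is an invariant of the Lipschitz geometry at infinity, by Proposition \ref{invariance}.

\begin{example}\label{ex1}
\emph{The line at infinity must be respected.} For general $c$, consider
$$C:\ x(y-x^2)(y^2-x^2)=c,\qquad \Gamma:\ y^2(y^2-x^2)=c.$$
These affine curves are smooth. They are irreducible by Bertini's theorem, since the leading forms are not proper powers. Each meets $L_\infty$ transversally at $[1:\pm1:0]$ and has one more point at infinity. There its union with $L_\infty$ consists of three smooth branches with intersection numbers $2,1,1$. So the singularities of $\widetilde C\cup L_\infty$ and $\widetilde\Gamma\cup L_\infty$ have the same topological types, although the degrees are $5$ and $4$. The line $L_\infty$ is one of the two tangent branches for $C$, but not for $\Gamma$.
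\end{example}

\begin{example}\label{ex2}
\emph{One homeomorphism must serve for all components.} Consider the curves $y(y-a(x))(y-b(x))=0$ given by
\begin{align*}
C:&\quad a=x^3(x^2-1),& b&=x(x^2-1)^2(x-2),\\
\Gamma:&\quad a=x(x^2-1)^2,& b&=x^3(x^2-1)(x-2).
\end{align*}
The difference $b-a$ is $x(x^2-1)$ times $x^3-3x^2-x+2$ for $C$, and times $x^3-3x^2+1$ for $\Gamma$. Both cubics have simple roots, different from $0,\pm1,2$. So each curve has smooth components of degrees $1,5,6$, one node on the first and third, three nodes on the second and third, and three triple points. The intersection numbers are $3,1,1$ at the origin and $2,1,1$ at $(\pm1,0)$. At infinity the line is transverse to $L_\infty$, and the other two components meet at $[0:1:0]$. There $x/y$ has leading terms $t^{4/5}$ and $t^{5/6}$ in $t=1/y$, for both curves.

Thus at corresponding points the whole curves have the same topological type, and so does each component taken separately, with $L_\infty$ included. But the tangent components at the origin have degrees $1$ and $5$ in $C$, and $1$ and $6$ in $\Gamma$. A bilipschitz map would preserve degrees of components and intersection numbers of branches, so none exists.
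\end{example}

\end{document}
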